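\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theoremN}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{examples}[lemma]{Examples}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand\cC{{\mathcal C}}
\newcommand\cV{{\mathcal V}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cf}{cf}

\title{Extensibility, naturality and innerness for automorphisms and derivations of general algebras}
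\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  By a theorem of Schupp, a group automorphism that extends to every overgroup is inner. Bergman's categorical notion of innerness asks for more: the extensions must be functorial. We show that functoriality is automatic in every variety of algebras whose members embed into centerless members, and more generally in every such class closed under subalgebras and products, with infinitary operations allowed. An automorphism extends to all overalgebras if and only if it extends functorially, and a single overalgebra suffices to test this. There is a parallel result for derivations.

  As a consequence, Schupp's theorem holds for associative algebras over a field, unital $C^*$-algebras, monoids and Hausdorff topological groups; the identity is the only extensible automorphism of a (restricted) Lie algebra; and extensible derivations are inner for associative algebras over a field, unital $C^*$-algebras, Lie algebras in characteristic zero and restricted Lie algebras.
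\end{abstract}

\section*{Introduction}

There are two ways to recognize inner automorphisms without mentioning conjugation. Let $\alpha$ be an automorphism of an object $A$ in a category $\cC$ of algebraic structures.
\begin{itemize}
\item $\alpha$ is {\it extensible} if, for every embedding $A\le B$, it is the restriction of some automorphism of $B$.
\item $\alpha$ is {\it $\cC$-inner} \cite[Definition 4]{bg} if it is the component $\alpha_{\id}$ of an {\it extended automorphism} of $A$. The latter is a family of automorphisms $\alpha_f\in\Aut(C)$, one for each morphism $f:A\to C$, with
  \begin{equation}\label{eq:nat}
    h\circ\alpha_f=\alpha_{h f}\circ h\quad\text{for all }A\xrightarrow{\ f\ }C\xrightarrow{\ h\ }C'.
  \end{equation}
  In other words, it is an automorphism of the forgetful functor $A\downarrow\cC\to\cC$.
\end{itemize}
The same definitions make sense for derivations. The second condition implies the first, and each has its own literature.

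Naturality makes it possible to compute with a freely adjoined variable, so extended automorphisms are known in many categories. Bergman \cite{bg} determines them for groups, associative algebras over a field and Lie algebras, and Hofstra, Parker and Scott \cite{hps} give a syntactic description for arbitrary algebraic theories. Chirvasitu \cite{chi} settles Bergman's questions on extended derivations of Lie algebras and on restricted Lie algebras, and also studies compact connected groups.

Extensibility is harder to exploit, because the extensions to different overalgebras need not be related. The main results concern groups.
\begin{itemize}
\item Schupp \cite{sch}, answering a question of Macintyre, proves by small cancellation theory that extensible group automorphisms are inner.
\item Pettet \cite{pet} proves the same within the class of finite groups and several of its subclasses.
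\item Chirvasitu \cite{chi-ext} treats endomorphisms of compact connected groups, and Fournier-Facio \cite{ff} those of abstract groups.
\end{itemize}
For algebras over a commutative ring, on the other hand, Ben Yakoub \cite{by} shows that an extensible automorphism need not be a conjugation.

We prove that the two notions coincide in great generality. A {\it prevariety} is a class of algebras, in the sense of universal algebra, closed under isomorphisms, subalgebras and products. {\it Centerless} is also meant in the sense of universal algebra (Definition \ref{def:center}). For groups and Lie algebras it follows from triviality of the usual center, and all unital rings and all lattices have the property. The main result is Theorem \ref{th:main}:

\begin{theoremN}
  Let $\cV$ be a prevariety whose every member embeds into a centerless member. Each $A\in\cV$ has an overalgebra $B\in\cV$ such that the following are equivalent for $\alpha\in\Aut(A)$.
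  \begin{enumerate}[(a)]
  \item $\alpha$ is $\cV$-inner.
  \item $\alpha$ extends along every morphism in $\cV$ with domain $A$.
  \item $\alpha$ is extensible in $\cV$.
  \item $\alpha$ extends to an automorphism of $B$.
  \end{enumerate}
  In fact, every $\beta\in\Aut(B)$ agrees on $A\cap\beta^{-1}(A)$ with a $\cV$-inner automorphism of $A$.
\end{theoremN}

Theorem \ref{th:der} is the counterpart for derivations. Nothing is assumed about amalgamation, normal forms or congruence lattices, and the operations may be infinitary. Some hypothesis is needed, though: the conclusion fails for vector spaces and for 2-step nilpotent Lie algebras (Remark \ref{re:needcenter}).

Any computation of extended automorphisms in such a class thus yields a theorem of Schupp type. Theorems \ref{th:apps} and \ref{th:cstar} give the following instances.

\begin{theoremN}
  \begin{enumerate}[(a)]
  \item The extensible automorphisms of a unital associative algebra over a field, a monoid or a Hausdorff topological group are the conjugations by invertible elements.
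  \item The extensible automorphisms of a unital $C^*$-algebra are the conjugations by its unitaries.
  \item The only extensible automorphism of a Lie algebra or restricted Lie algebra over a field is the identity.
  \item The extensible derivations of a unital associative algebra over a field, a unital $C^*$-algebra, a Lie algebra in characteristic zero or a restricted Lie algebra are the inner ones.
  \end{enumerate}
\end{theoremN}

For discrete groups this is Schupp's theorem, with a new proof; we have not found the other cases in the literature. Parts (c) and (d) remove the naturality hypothesis from the results of \cite{bg,chi} on automorphisms and derivations of Lie algebras. The main theorem also applies to unital algebras over an arbitrary commutative ring. It shows that there, every extensible automorphism that is not a conjugation comes from an extended automorphism, as in the examples built from invertible ideals in \cite[\S 3]{bg}.

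The overalgebra $B$ is a subdirect product, constructed in two stages.
\begin{itemize}
\item The factors are chosen to have very different sizes, which forces automorphisms of $B$ to act coordinatewise (Section \ref{se:center}).
\item Each endomorphism of a free extension of $A$ is then recorded in $B$ along its own stationary set of ordinals. Far enough out, the components of a coordinatewise map must commute with all of these endomorphisms at once, and this amounts to naturality (Section \ref{se:ext}).
\end{itemize}
Several of the ingredients are borrowed. The link between centerlessness and the refinement of direct decompositions goes back to \cite{cjt} and, for general algebras, to Willard \cite{wil}. The factors are a variant of Boolean powers \cite[\S IV.5]{bs}. Ladders on disjoint stationary sets are a standard device for building rigid structures, largely due to Shelah; see \cite{em}. The description of natural families by polynomials is that of \cite{bg,hps}.

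\section{Centerless algebras}\label{se:center}

An {\it algebra} is a non-empty set with operations indexed by a fixed set of symbols. Arities may be infinite. We fix an infinite regular cardinal $\lambda$ larger than all of them, so that every term involves fewer than $\lambda$ variables. Among our applications, only those of Section \ref{se:cstar} require $\lambda>\aleph_0$.

For an algebra $A$ in a prevariety $\cV$ and a set $X$, we write $A\langle X\rangle\in\cV$ for the {\it free extension} of $A$ by $X$. A morphism $A\langle X\rangle\to C$ in $\cV$ is the same as a morphism $A\to C$ together with a map $X\to C$. Free extensions exist by the usual construction inside a product. The canonical morphism $A\to A\langle X\rangle$ has a left inverse, and we regard it as an inclusion.

\subsection{The center}

\begin{definition}\label{def:center}
  For elements $a,b$ of an algebra $E$, write $a\preceq b$ if
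  \begin{equation*}
    t(a,\bar p)=t(a,\bar q)\quad\Longrightarrow\quad t(b,\bar p)=t(b,\bar q)
  \end{equation*}
  for all terms $t$ and all tuples $\bar p,\bar q$ in $E$. The relation ``$a\preceq b\preceq a$'' is the {\it center} of $E$ \cite[\S II.13]{bs}, and $E$ is {\it centerless} if that relation is equality.
\end{definition}

A centerless algebra remains so when further operations are added.

\begin{examples}\label{ex:center}
  The hypothesis of the main theorem holds in each of the following settings.
  \begin{enumerate}[(1)]
  \item {\bf Rings.} A ring $E$, not necessarily associative, has {\it zero annihilator} if $zE=Ez=0$ implies $z=0$. Such a ring is centerless: given $a\ne b$, choose $u$ with, say, $(b-a)u\ne0$, and use the term $t(x,y,z)=(x-y)z$ with $\bar p=(a,u)$ and $\bar q=(a,0)$. In particular, unital rings are centerless.
  \item {\bf Lie algebras.} A (restricted) Lie algebra over a field embeds into its (restricted) enveloping algebra $R$. It therefore embeds into the (restricted) Lie algebra of $\mathbb N\times\mathbb N$ matrices over $R$ with finitely many non-zero entries, which has zero annihilator.
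  \item {\bf Groups.} A group with trivial center is centerless, by the argument in (1) with the term $[xy^{-1},z]$. The free product of any group with a non-abelian free group has trivial center.
  \item {\bf Monoids.} Every monoid embeds into the monoid of self-maps of a set, and the latter is centerless. Indeed, if $a(i)\ne b(i)$, use $t(x,y,z)=yxz$ with $\bar p=(\id,c_i)$ and $\bar q=(c_{a(i)},c_i)$, where $c_j$ is the constant map with value $j$.
  \item {\bf Semilattices.} If $a\wedge b\ne a$, the term $x\wedge y$ with $p=a$ and $q=a\wedge b$ shows that $b\not\preceq a$. So every algebra with a semilattice operation is centerless.
  \end{enumerate}
\end{examples}

\subsection{Direct factors}

An isomorphism $(\pi_1,\pi_2):E\to E_1\times E_2$ has an associated {\it decomposition operation} $d:E^2\to E$, defined by
\begin{equation*}
  \pi_1d(a,b)=\pi_1a,\qquad \pi_2d(a,b)=\pi_2b.
\end{equation*}
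This is a morphism, and $d(a,a)=a$. We call $\pi_1$ and $\pi_2$ {\it factor projections}. Note that
\begin{equation}\label{eq:prod}
  a\preceq b\quad\Longleftrightarrow\quad \pi_1a\preceq\pi_1b\ \text{ and }\ \pi_2a\preceq\pi_2b.
\end{equation}
The implication from right to left is clear. For the other, lift a pair of tuples from one factor so that the lifts agree in the other factor.

The next lemma is a weak form of the strict refinement property, and we claim no novelty for it (cf.\ \cite{cjt,wil}). The proof is included because we allow infinitary operations.

\begin{lemma}\label{le:box}
  Let $E$ be centerless, $\pi$ a factor projection of $E$, and $d$ any decomposition operation of $E$. If $\pi a=\pi b$, then $\pi d(a,b)=\pi a$.
\end{lemma}
\begin{proof}
  We first show that for every factor projection $\rho$ and every decomposition operation $m$,
  \begin{equation}\label{eq:half}
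    \rho a=\rho b\quad\Longrightarrow\quad \rho a\preceq\rho\, m(a,b).
  \end{equation}
  Suppose $t(\rho a,\bar p_1)=t(\rho a,\bar q_1)$. Lift $\bar p_1$ and $\bar q_1$ to tuples $\bar p$ and $\bar q$ in $E$ that agree in the complementary factor. Then $t(a,\bar p)=t(a,\bar q)$ and $t(b,\bar p)=t(b,\bar q)$. Since $m$ is an idempotent morphism,
  \begin{equation*}
    t(m(a,b),\bar p)=m\big(t(a,\bar p),t(b,\bar p)\big)=m\big(t(a,\bar q),t(b,\bar q)\big)=t(m(a,b),\bar q).
  \end{equation*}
  Applying $\rho$ gives \eqref{eq:half}.

  Now complete $\pi=\pi_1$ to a decomposition $(\pi_1,\pi_2)$ with operation $e$, and let $(\rho_1,\rho_2)$ be the decomposition underlying $d$. Assuming $\pi_1a=\pi_1b$, set
  \begin{equation*}
    c:=d(a,b),\qquad c':=e(a,c)=e(b,c).
  \end{equation*}
  By \eqref{eq:half} we have $\pi_1c'=\pi_1a\preceq\pi_1c$. Also $\pi_2c'=\pi_2c$, so $c'\preceq c$ by \eqref{eq:prod}.

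  On the other hand $\rho_1a=\rho_1c$ and $\rho_2b=\rho_2c$, so \eqref{eq:half} also gives
  \begin{equation*}
    \rho_1c\preceq\rho_1e(a,c)=\rho_1c'\quad\text{and}\quad\rho_2c\preceq\rho_2e(b,c)=\rho_2c'.
  \end{equation*}
  Thus $c\preceq c'$. As $E$ is centerless, $c=c'$, and $\pi_1c=\pi_1c'=\pi_1a$.
\end{proof}

For an algebra $D$ and a cardinal $\mu\ge\lambda$, let $D[\mu]$ be the set of functions $\{0,1\}^{\mu}\to D$ that depend on fewer than $\lambda$ coordinates. Because $\lambda$ is regular, this is a subalgebra of a power of $D$. It contains $D$, as the constant functions.

\begin{lemma}\label{le:thick}
  \begin{enumerate}[(a)]
  \item If $D$ is centerless, so is $D[\mu]$.
  \item For $u\ne v$ in $D[\mu]$, there are at least $\mu$ distinct elements $d(u,v)$ as $d$ ranges over the decomposition operations of $D[\mu]$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $u\ne v$. Choose $J\subset\mu$ with $|J|<\lambda$ such that both functions depend only on the coordinates in $J$, and a point $z$ with $u(z)\ne v(z)$.

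  (a) After possibly interchanging $u$ and $v$, there are a term $t$ and tuples $\bar p,\bar q$ in $D$ with
  \begin{equation*}
    t(u(z),\bar p)=t(u(z),\bar q),\qquad t(v(z),\bar p)\ne t(v(z),\bar q).
  \end{equation*}
  Let $\bar r$ be the tuple in $D[\mu]$ equal to $\bar q$ at the points that agree with $z$ on $J$, and to $\bar p$ elsewhere. Then $t(u,\bar p)=t(u,\bar r)$ and $t(v,\bar p)\ne t(v,\bar r)$, so $u\not\preceq v$.

  (b) For $i\in\mu\setminus J$, splitting $\{0,1\}^\mu$ according to the $i^{th}$ coordinate decomposes $D[\mu]$ as a product. Let $d_i$ be the corresponding operation. The function $d_i(u,v)$ depends on the coordinate $i$ and on no other coordinate outside $J$. These $\mu$ functions are therefore distinct.
\end{proof}

Given $D$ and a well-ordered set $I$, we can choose cardinals $\mu_s\ge\lambda$, $s\in I$, recursively so that
\begin{equation}\label{eq:growth}
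  D_s:=D[\mu_s]\quad\text{satisfies}\quad |D_s|<\mu_t\ \text{ whenever }s<t.
\end{equation}
A self-map $\beta$ of a subalgebra $B\le\prod_sD_s$ is {\it coordinatewise} if there are maps $\beta_s:D_s\to D_s$ with $(\beta b)(s)=\beta_s(b(s))$ for all $b\in B$ and $s\in I$.

\begin{proposition}\label{pr:coord}
  Let $D$ be centerless, $I$ infinite, and $(D_s)_{s\in I}$ as in \eqref{eq:growth}. Suppose the subalgebra $B\le\prod_sD_s$ is closed under changing any single coordinate arbitrarily. Then every automorphism $\beta$ of $B$ is coordinatewise, with $\beta_s\in\Aut(D_s)$.
\end{proposition}
\begin{proof}
  Write $\pi_s$ for evaluation at $s$ and $\pi^s$ for restriction to $I\setminus\{s\}$. By hypothesis,
  \begin{equation*}
    (\pi^s,\pi_s):B\longrightarrow \pi^s(B)\times D_s
  \end{equation*}
  is an isomorphism. So $\pi_s$, $\pi^s$ and $\pi^s\beta$ are factor projections. By \eqref{eq:prod} and Lemma \ref{le:thick}(a), $B$ is centerless, and Lemma \ref{le:box} applies to it.
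  \begin{enumerate}[(1)]
  \item {\bf If $b\ne b'$ differ only at $t$, and $\beta b,\beta b'$ differ only at $s$, then $s=t$.} A decomposition $D_t\cong D'\times D''$ induces a decomposition $B\cong(\pi^t(B)\times D')\times D''$. By Lemma \ref{le:thick}(b), there are thus at least $\mu_t$ distinct elements $d(b,b')$ with $d$ a decomposition operation of $B$. By Lemma \ref{le:box} for the projection $\pi^s\beta$, their images under $\beta$ all agree with $\beta b$ away from $s$. Hence $\mu_t\le|D_s|$, and $t\le s$ by \eqref{eq:growth}. The same argument for $\beta^{-1}$ gives $s\le t$.

  \item {\bf If $b(s)=b'(s)$, then $(\beta b)(s)=(\beta b')(s)$.} Suppose not. Let $c\in B$ be the element for which $\beta c$ agrees with $\beta b'$ at $s$ and with $\beta b$ elsewhere. Then $c\ne b$, and $c=d(b,b')$ for the operation $d$ of the decomposition $(\pi^s\beta,\pi_s\beta)$. Lemma \ref{le:box} for the projection $\pi_s$ gives $c(s)=b(s)$, so $c(t)\ne b(t)$ for some $t\ne s$.

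    Let $c'$ be obtained from $b$ by changing its $t^{th}$ coordinate to $c(t)$. Then $c'=d'(b,c)$ for the operation $d'$ of the decomposition $(\pi^t,\pi_t)$. Since $\pi^s\beta b=\pi^s\beta c$, Lemma \ref{le:box} gives $\pi^s\beta c'=\pi^s\beta b$. The pair $b\ne c'$ now contradicts (1).
  \end{enumerate}
  By (2), both $\beta$ and $\beta^{-1}$ descend along each surjection $\pi_s:B\to D_s$. The resulting endomorphisms of $D_s$ are mutually inverse.
\end{proof}

\section{Extensible maps}\label{se:ext}

\subsection{Automorphisms}

\begin{theorem}\label{th:main}
  Let $\cV$ be a prevariety whose every member embeds into a centerless member, and let $A\in\cV$. There is an overalgebra $A\le B\in\cV$ such that for every $\beta\in\Aut(B)$, some $\cV$-inner automorphism of $A$ agrees with $\beta$ on $A\cap\beta^{-1}(A)$.

  Consequently, an automorphism of $A$ is $\cV$-inner if and only if it extends along every morphism, if and only if it is extensible, if and only if it extends to $B$.
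\end{theorem}

We begin with some notation:
\begin{itemize}
\item $F:=A\langle X\rangle$ for a set $X$ of cardinality $\lambda$, with inclusion $\iota:A\to F$;
\item $\Phi$ is the set of endomorphisms of $F$ that fix $A$ pointwise;
\item $D\in\cV$ is a centerless algebra containing $F$.
\end{itemize}
Naturality can be tested on $F$ alone, in the following sense.

\begin{lemma}\label{le:nat}
  Let $\theta:F\to F$ be a map, not necessarily a morphism, that commutes with every $\varphi\in\Phi$. There is a family of maps $\theta_f:C\to C$, indexed by the morphisms $f:A\to C$ in $\cV$, which satisfies the naturality condition \eqref{eq:nat} and has
  \begin{equation*}
    \theta_\iota=\theta,\qquad \theta_{\id}=\theta|_A.
  \end{equation*}
  If $\theta$ is an automorphism, then $(\theta_f)_f$ is an extended automorphism of $A$.
\end{lemma}
\begin{proof}
  Fix $x\in X$. For $f:A\to C$ and $c\in C$, let $h_{f,c}:F\to C$ be the morphism that extends $f$ and sends all of $X$ to $c$. Put
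  \begin{equation*}
    \theta_f(c):=h_{f,c}(\theta x).
  \end{equation*}
  Condition \eqref{eq:nat} holds because $h\circ h_{f,c}=h_{hf,h(c)}$. For $y\in F$ we have $h_{\iota,y}\in\Phi$, so
  \begin{equation*}
    \theta_\iota(y)=h_{\iota,y}(\theta x)=\theta(h_{\iota,y}x)=\theta(y).
  \end{equation*}
  Naturality along $\iota$ then gives $\theta_{\id}=\theta|_A$. It also gives
  \begin{equation}\label{eq:descend}
    \theta_f\circ h=h\circ\theta\quad\text{for every morphism }h:F\to C\text{ extending }f.
  \end{equation}
  Any family of at most $\lambda$ elements of $C$ lies in the image of such an $h$. So $\theta_f$ preserves the operations if $\theta$ does. If $\theta$ is bijective, then $\theta^{-1}$ also commutes with $\Phi$, and \eqref{eq:descend} shows that $(\theta^{-1})_f$ is inverse to $\theta_f$.
\end{proof}

Recall that a subset of a regular uncountable cardinal $\kappa$ is {\it stationary} if it meets every closed unbounded subset. We use three standard facts from \cite[Chapter 8]{jech}.
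\begin{itemize}
\item The limit points of an unbounded subset of $\kappa$ form a closed unbounded set.
\item For infinite regular $\lambda<\kappa$, the set $\{\delta<\kappa:\cf\delta=\lambda\}$ is stationary.
\item Every stationary set is a disjoint union of $\kappa$ stationary sets (Solovay's theorem, \cite[Theorem 8.10]{jech}).
\end{itemize}

\begin{construction}\label{con:b}
  Fix a regular cardinal $\kappa$ larger than $\lambda$, $|F|$ and $|\Phi|$, and pairwise disjoint stationary sets
  \begin{equation*}
    S_\varphi\subseteq\{\delta<\kappa:\cf\delta=\lambda\},\qquad\varphi\in\Phi.
  \end{equation*}
  Well-order $I:=\kappa\times\{0,1\}$, and choose $(D_s)_{s\in I}$ as in \eqref{eq:growth}. Thus $A\le F\le D\le D_s$ for every $s$. For $\varphi\in\Phi$, consider the graph
  \begin{equation*}
    \Gamma_\varphi:=\{(y,\varphi y):y\in F\}\le F\times F.
  \end{equation*}
  Define $B$ to be the set of those $b\in\prod_{s\in I}D_s$ such that, for every $\varphi\in\Phi$ and every $\delta\in S_\varphi$,
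  \begin{equation}\label{eq:germ}
    \big(b(\xi,0),\,b(\xi,1)\big)\in\Gamma_\varphi\quad\text{for all sufficiently large }\xi<\delta.
  \end{equation}
  This set has the following properties.
  \begin{itemize}
  \item It is a subalgebra, because each $\Gamma_\varphi$ is one and $\cf\delta=\lambda$ exceeds every arity. In particular $B\in\cV$.
  \item It contains $A$ as the constant families, because $(a,a)\in\Gamma_\varphi$ for all $a\in A$ and $\varphi\in\Phi$.
  \item It is closed under changing any single coordinate, because each $\delta$ is a limit ordinal.
  \end{itemize}
\end{construction}

\begin{proposition}\label{pr:ladder}
  Let $\beta=(\beta_s)_{s\in I}$ be any coordinatewise self-map of $B$. For all sufficiently large $\xi<\kappa$, the map $\beta_{(\xi,0)}$ sends $F$ into $F$, and its restriction to $F$ commutes with every $\varphi\in\Phi$.
\end{proposition}
\begin{proof}
  \begin{enumerate}[(1)]
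  \item {\bf One constraint at a time.} Fix $\varphi\in\Phi$ and $y\in F$. We claim that
    \begin{equation*}
      Y_{\varphi,y}:=\big\{\xi<\kappa:\big(\beta_{(\xi,0)}(y),\,\beta_{(\xi,1)}(\varphi y)\big)\notin\Gamma_\varphi\big\}
    \end{equation*}
    is bounded in $\kappa$. Otherwise it has a limit point $\delta$ in the stationary set $S_\varphi$. Choose $L\subseteq Y_{\varphi,y}\cap\delta$ cofinal in $\delta$ and of order type $\lambda$. Pick $a\in A$, and define $b\in\prod_sD_s$ by
    \begin{equation*}
      \big(b(\xi,0),\,b(\xi,1)\big):=
      \begin{cases}
        (y,\varphi y)&\text{if }\xi\in L,\\
        (a,a)&\text{otherwise.}
      \end{cases}
    \end{equation*}

    We check that $b\in B$. Condition \eqref{eq:germ} holds at $\delta$, since both pairs lie in $\Gamma_\varphi$. If $\delta'\ne\delta$ has cofinality $\lambda$, then $L\cap\delta'$ is bounded in $\delta'$. This is clear for $\delta'>\delta$, and for $\delta'<\delta$ it holds because $|L\cap\delta'|<\lambda$. So $b$ takes the value $(a,a)$ at all sufficiently large $\xi<\delta'$, and $(a,a)$ lies in every graph.

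    However, $\big((\beta b)(\xi,0),(\beta b)(\xi,1)\big)\notin\Gamma_\varphi$ for every $\xi\in L$. Thus $\beta b$ violates \eqref{eq:germ} at $\delta$, contradicting $\beta b\in B$.

  \item {\bf All constraints at once.} There are fewer than $\kappa$ pairs $(\varphi,y)$, and $\kappa$ is regular. So all sufficiently large $\xi$ lie outside every $Y_{\varphi,y}$. For such $\xi$, the case $\varphi=\id$ says that $\beta_{(\xi,0)}$ and $\beta_{(\xi,1)}$ restrict to one and the same map $\theta:F\to F$. The case of general $\varphi$ then says that $\theta(\varphi y)=\varphi(\theta y)$ for all $y\in F$. \qedhere
  \end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
  Let $B$ be as in Construction \ref{con:b}, and let $\beta\in\Aut(B)$. By Proposition \ref{pr:coord}, $\beta$ is coordinatewise and its components are automorphisms. Apply Proposition \ref{pr:ladder} to both $\beta$ and $\beta^{-1}$. For large $\xi$, the component $\beta_{(\xi,0)}$ restricts to an automorphism $\theta$ of $F$ that commutes with $\Phi$. By Lemma \ref{le:nat}, $\theta|_A$ is a $\cV$-inner automorphism of $A$. If $a$ and $\beta a$ both belong to $A$, evaluating the constant family $\beta a$ at $(\xi,0)$ gives $\beta a=\theta a$.

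  In particular, an automorphism of $A$ that extends to $B$ is $\cV$-inner. The other implications in the last sentence of the theorem are immediate from the definitions.
\end{proof}

\subsection{Derivations}

Suppose now that the basic operations make the members of $\cV$ into modules over a commutative ring $k$, equipped with a bilinear product. Further operations are allowed. A {\it derivation} is a $k$-linear map satisfying the Leibniz rule, and an {\it extended derivation} of $A$ is a family of derivations $(\partial_f)_f$ satisfying \eqref{eq:nat}.

\begin{theorem}\label{th:der}
  Suppose every member of such a prevariety $\cV$ embeds into a member with zero annihilator. Each $A\in\cV$ has an overalgebra $B\in\cV$ such that a derivation of $A$ extends to $B$ if and only if it is the identity component of an extended derivation.
\end{theorem}
\begin{proof}
  Carry out Construction \ref{con:b} with $D$ of zero annihilator. The algebras $D_s$ then have zero annihilator as well, as one sees by multiplying with constant functions.

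  Let $\partial$ be a derivation of $B$ that preserves $A$. If $b(s)=0$ and $c\in B$ is supported at $s$, then $bc=cb=0$. Applying $\partial$ and evaluating at $s$ gives
  \begin{equation*}
    (\partial b)(s)\cdot c(s)=0=c(s)\cdot(\partial b)(s).
  \end{equation*}
  Since $c(s)\in D_s$ is arbitrary, $(\partial b)(s)=0$. So $\partial$ is coordinatewise, and its components are derivations.

  By Proposition \ref{pr:ladder}, one of those components restricts to a derivation $\theta$ of $F$ that commutes with $\Phi$. It agrees with $\partial$ on $A$. The maps $\theta_f$ of Lemma \ref{le:nat} are derivations by \eqref{eq:descend}, so they form an extended derivation with identity component $\partial|_A$. The converse is clear.
\end{proof}

The following remarks delimit the scope of these results.

\begin{remark}\label{re:needcenter}
  The hypothesis on centers cannot be dropped. Every automorphism of a vector space is extensible, whereas only the scalars extend naturally.

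  For a non-abelian example, let $\cV$ be the variety of 2-step nilpotent Lie algebras over a countable field $k$. Let $A=V\oplus kz$ be the Heisenberg algebra of a symplectic space $V$ of countably infinite dimension. If $A\le H\in\cV$, then $[H,H]$ is central, so $A\cap[H,H]=kz$. Every functional $\chi$ on $A/kz$ therefore extends to $H/[H,H]$, and the automorphism $a\mapsto a+\chi(a)z$ extends to $H$. There are uncountably many such automorphisms. An extended automorphism, however, is determined by its value at $x$ in the countable algebra $A\langle x\rangle$.
\end{remark}

\begin{remark}\label{re:endo}
  For groups, extensible {\it endo}morphisms also extend naturally \cite{ff}. This fails in the generality of Theorem \ref{th:main}. The four-element Boolean algebra $A$ is a retract of each of its overalgebras, so all of its endomorphisms extend to endomorphisms of every overalgebra. A natural family of endomorphisms is given by a polynomial $(a\wedge x)\vee(a'\wedge\neg x)$ that preserves $0$ and $1$, so it consists of identity maps.
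\end{remark}

\begin{remark}\label{re:size}
  The algebra $B$ is much larger than $A$, and we make no claim about finite, countable or separable overalgebras. Such restrictions can change the answer. For instance, $\exp(\ad a)$ extends from a finite-dimensional real Lie algebra to all finite-dimensional overalgebras (cf.\ \cite[Remark 1.6]{chi}), while by Theorem \ref{th:apps} below it extends to all overalgebras only if it is the identity.
\end{remark}

\section{Groups, rings and Lie algebras}\label{se:apps}

Throughout this section $k$ is a field. Associative algebras are unital, and their embeddings preserve units.

\begin{theorem}\label{th:apps}
  \begin{enumerate}[(a)]
  \item An automorphism of a group, a monoid or an associative $k$-algebra is extensible if and only if it is conjugation by an invertible element.
  \item The only extensible automorphism of a Lie algebra or restricted Lie algebra over $k$ is the identity.
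  \item Let $A$ be an associative $k$-algebra, a Lie $k$-algebra with $\mathrm{char}~k=0$, or a restricted Lie $k$-algebra. A derivation of $A$ is extensible if and only if it equals $\ad a$ for some $a\in A$.
  \item Every Hausdorff topological group $G$ is a closed subgroup of a Hausdorff topological group $B$ such that the automorphisms of $G$ extending to $B$ are exactly the inner ones.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Conjugations and inner derivations are clearly extensible. By Examples \ref{ex:center}, Theorem \ref{th:main} applies to all of the varieties in (a) and (b), and Theorem \ref{th:der} to those in (c). It remains to identify the extended automorphisms and derivations.

  (a) Every extended automorphism of $A$ is of the form $\alpha_f=f(a)(-)f(a)^{-1}$ for an invertible $a\in A$. This is \cite[Theorem 1]{bg} for groups and \cite[Theorem 6]{bg} for $k$-algebras; for monoids see \cite{hps}.

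  (b) The only natural families of endomorphisms are the identity family and the zero family. This is \cite[Theorem 12]{bg} for Lie algebras and \cite[Theorem 1.4]{chi} for restricted Lie algebras.

  (c) In the two Lie cases, every extended derivation is of the form $\partial_f=\ad f(a)$ with $a\in A$, by \cite[Introduction and Theorem 1.2]{chi}. It does not matter whether derivations are required to respect the $p$-map. Indeed, $\partial(y^{[p]})-(\ad y)^{p-1}\partial y$ is always central, so it vanishes in $D_s$, hence in $F$, hence in every $C$ by \eqref{eq:descend}.

  Extended derivations of associative algebras are studied in \cite[\S 6]{bg}; here is the short computation we need. Assume $A\ne 0$. An extended derivation acts by substitution into its value $w\in A\langle x\rangle$ at $x$. Additivity in $A\langle x,y\rangle$ forces $w$ to be homogeneous of degree one \cite[\S 2]{bg}, say $w=\sum_ia_ixb_i$. The Leibniz rule for $xy$, read in $AxAyA\cong A^{\otimes3}$, is
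  \begin{equation*}
    \sum_ia_i\otimes1\otimes b_i=\sum_ia_i\otimes b_i\otimes1+\sum_i1\otimes a_i\otimes b_i.
  \end{equation*}
  Apply to the middle factor a linear functional taking the value $1$ at $1$. This gives $w=ax+xb$ for some $a,b\in A$, and $b=-a$ because derivations annihilate $1$.

  (d) Here $F$ is the free product of $G$ with a free group of countably infinite rank. It has trivial center, so we may take $D=F$. By Graev's theorem \cite{gra}, the abstract free product of two Hausdorff topological groups is Hausdorff in the free-product topology. We apply this with the free factor discrete.

  The group $B$ of Construction \ref{con:b} is a subgroup of a power of $F$, and we give it the topology induced from that power. The embedding $G\to B$ is continuous. It has a continuous left inverse, namely a coordinate projection to $F$ followed by a retraction $F\to G$. So $G$ is embedded as a closed subgroup. By Theorem \ref{th:main} and \cite[Theorem 1]{bg}, any automorphism of $B$ that restricts to an automorphism of $G$ acts on $G$ as conjugation by an element of $G$.
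\end{proof}

\section{\texorpdfstring{$C^*$}{C*}-algebras}\label{se:cstar}

Unless stated otherwise, $C^*$-algebras and their morphisms are unital, and $\otimes$ denotes the minimal tensor product. We use the classical facts that derivations of $C^*$-algebras are bounded, and that all automorphisms and derivations of $\mathcal B(H)$ are inner (see \cite{sak}).

\begin{theorem}\label{th:cstar}
  Every $C^*$-algebra $A$ embeds into a $C^*$-algebra $B$ with the following properties.
  \begin{enumerate}[(a)]
  \item For each $\beta\in\Aut(B)$ there is a unitary $u\in A$ with $\beta(a)=uau^*$ for all $a\in A\cap\beta^{-1}(A)$. In particular, the automorphisms of $A$ that extend to $B$ are exactly the inner ones.
  \item The derivations of $A$ that extend to $B$ are exactly the maps $\ad a$, $a\in A$.
  \end{enumerate}
\end{theorem}

We need to bring $C^*$-algebras within the scope of Section \ref{se:ext}, and to compute their $\cV$-inner automorphisms. The first point is known (see \cite{pr}), and we recall the argument.

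Let $U$ be the universal $C^*$-algebra generated by a sequence of contractions. A sequence of contractions in a $C^*$-algebra $C$ determines a morphism $U\to C$. So each element of the closed unit ball of $U$ defines an operation of arity $\aleph_0$ on the closed unit ball of $C$. We take these as the basic operations, with $\lambda=\aleph_1$.

\begin{lemma}\label{le:balls}
  The unit balls of $C^*$-algebras form a prevariety of centerless algebras, whose morphisms are the restrictions of the $C^*$-morphisms.
\end{lemma}
\begin{proof}
  $C^*$-morphisms preserve the operations. Conversely, the operations include $1$, $x^*$, $xy$, $(x+y)/2$ and $zx$ for scalars $|z|\le1$, so a map of balls that preserves them extends to a $C^*$-morphism. A product of balls is the ball of the $\ell^\infty$-product.

  Let $S$ be a subset of a ball, closed under the operations. Any contraction $c\in C^*(1,S)$ lies in the $C^*$-algebra generated by a sequence from $S$. That algebra is the image of the corresponding morphism from $U$, and $c$ lifts to a contraction in $U$. Hence $c\in S$, and $S$ is the ball of $C^*(1,S)$.

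  Finally, balls are centerless by the argument of Examples \ref{ex:center}(1), with the term $(x-y)z/2$.
\end{proof}

The second point uses a version of Connes' $2\times2$ matrix trick.

\begin{proposition}\label{pr:cstarinner}
  The identity component of an extended automorphism or extended derivation $(\gamma_f)_f$ of a $C^*$-algebra $A$ is inner, implemented by an element of $A$.
\end{proposition}
\begin{proof}
  Assume $A\ne0$. We treat the two cases together, with statements about derivations in parentheses.
  \begin{enumerate}[(1)]
  \item {\bf Tensor products.} Let $f:A\to C$ be a morphism and $N$ a $C^*$-algebra. We claim that the component of $\gamma$ at $f\otimes1:A\to C\otimes N$ acts as $\gamma_f$ on $C\otimes1$, and as the identity (as zero) on $1\otimes N$.

    The first assertion is naturality. For the second, let $y\in N$ be self-adjoint. The subalgebra $C\otimes C^*(1,y)$ contains the image of $A$, so it is invariant. It consists of the continuous $C$-valued functions on the spectrum of $y$, and each evaluation map intertwines the component in question with $\gamma_f$. The function $1\otimes y$ is scalar-valued, and $\gamma_f$ fixes (annihilates) scalars. This proves the claim.

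  \item {\bf Comparing two morphisms.} Fix a representation $\pi:A\to M:=\mathcal B(H)$ with $H\ne0$. Put $E:=A\otimes M$, and define $f_1,f_2:A\to E$ by
    \begin{equation*}
      f_1(a):=a\otimes1,\qquad f_2(a):=1\otimes\pi(a).
    \end{equation*}
    The component $\gamma_\pi$ is implemented by some $v\in M$. By (1), $\gamma_{f_2}$ is implemented by $1\otimes v$.

    Now let $g:=\mathrm{diag}(f_1,f_2):A\to M_2(E)$. By naturality along the inclusion of the diagonal $E\oplus E$ and along its two projections, $\gamma_g$ acts on the diagonal as $\gamma_{f_1}\oplus\gamma_{f_2}$. In particular it fixes (annihilates) the matrix units $e_{11}$ and $e_{22}$, so $\gamma_g(e_{12})=we_{12}$ for some $w\in E$.

    From $e_{12}e_{21}=e_{11}$ and $e_{21}e_{12}=e_{22}$ we find that $w$ is unitary and $\gamma_g(e_{21})=w^*e_{21}$ (respectively, that $\gamma_g(e_{21})=-we_{21}$). Applying $\gamma_g$ to the identity $ye_{11}=e_{12}(ye_{22})e_{21}$, $y\in E$, gives
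    \begin{equation*}
      \gamma_{f_1}=\Ad w\circ\gamma_{f_2}\qquad(\text{respectively, }\gamma_{f_1}=\ad w+\gamma_{f_2}).
    \end{equation*}
    So $\gamma_{f_1}$ is implemented by $u:=w(1\otimes v)$ (respectively, $u:=w+1\otimes v$).

  \item {\bf Descending to $A$.} By (1), $u$ commutes with $1\otimes M$. For each state $\omega$ of $A$, the slice $(\omega\otimes\id)(u)$ is then central in $M$, hence scalar. Fix a state $\psi$ of $M$ and put $u_0:=(\id\otimes\psi)(u)\in A$. The element $u-u_0\otimes1$ is annihilated by every $\omega\otimes\id$, so it vanishes. By (1) again, $u_0$ implements $\gamma_{\id}$. In the automorphism case $u_0$ is unitary because $u$ is. \qedhere
  \end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cstar}]
  Let $B$ be the $C^*$-algebra whose ball is given by Construction \ref{con:b}, applied in the prevariety of Lemma \ref{le:balls}. Part (a) follows from Theorem \ref{th:main} and Proposition \ref{pr:cstarinner}.

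  For (b), let $\partial$ be a derivation of $B$ that preserves $A$. After rescaling, we may assume that it maps the unit ball into itself. For each $s\in I$, the family equal to $1$ at $s$ and $0$ elsewhere is a central projection of $B$, and derivations annihilate central projections. So $\partial$ is coordinatewise, and its components are derivations.

  Proposition \ref{pr:ladder} and Lemma \ref{le:nat} now provide a natural family of self-maps $\theta_f$ of unit balls, with $\theta_{\id}=\partial$ on the ball of $A$. By \eqref{eq:descend}, each $\theta_f$ preserves midpoints and multiplication by scalars of modulus at most $1$, and satisfies
  \begin{equation*}
    \tfrac12\theta_f(xy)=\tfrac12\big(\theta_f(x)y+x\theta_f(y)\big).
  \end{equation*}
  The $\theta_f$ therefore extend linearly to an extended derivation of $A$, and $\partial|_A$ is inner by Proposition \ref{pr:cstarinner}. Conversely, inner derivations of $A$ extend to $B$.
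\end{proof}

\begin{remark}
  Theorem \ref{th:cstar}(a) also characterizes unitary equivalence: two morphisms $f,g:C\to A$ are unitarily equivalent in $A$ if and only if $g=\beta f$ for some $\beta\in\Aut(B)$.

  The non-unital case follows as well. Let $A$ be an arbitrary $C^*$-algebra, and apply the theorem to its unitization $A^+=A\oplus\mathbb C$. An automorphism of $A$ that extends to every $C^*$-algebra containing $A$ is then conjugation by a unitary of $A^+$. Conversely, such a conjugation extends to every $C\supseteq A$, because $C$ is an ideal in $C^+\supseteq A^+$.
\end{remark}

\end{document}
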